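# Linear nested approximation without Artin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the linear nested approximation theorem for algebraic power series over an arbitrary field. Earlier proofs deduce it from a nonlinear approximation theorem, either Artin's or Popescu's. Ours uses no approximation theorem. It rests on formal Weierstrass division, Krull's intersection theorem, and the standard description of algebraic series as a Henselization.

## 1. The theorem and what is new

Let $k$ be any field and let $x=(x_1,\dots,x_n)$. For $0\le s\le n$ put
$$\widehat A_s=k[[x_1,\dots,x_s]],\qquad A_s=k\langle x_1,\dots,x_s\rangle ,$$
where $A_s$ is the subring of $\widehat A_s$ consisting of the series algebraic over $k[x_1,\dots,x_s]$.

**Theorem 1.** *Let $T$ be a $p\times m$ matrix over $A_n$, let $b\in A_n^p$, and let $\sigma:\{1,\dots,m\}\to\{1,\dots,n\}$ be any map. Suppose that $T\hat y=b$ with $\hat y_j\in\widehat A_{\sigma(j)}$ for all $j$. Then for every $c\ge1$ there is a solution of $Ty=b$ with*
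$$y_j\in A_{\sigma(j)},\qquad y_j\equiv\hat y_j \pmod{(x)^c}\qquad(1\le j\le m).$$

### Previous proofs

Popescu [P1] proved nested approximation for arbitrary algebraic equations, using general Néron desingularization. Bierstone and Milman [BM, Theorem 12.6] treated linear equations with one nest. Gabrielov [G] showed that the analogue of Theorem 1 for convergent series is false.

The simplest proof of Theorem 1 that I know is that of Castro-Jiménez, Popescu and Rond [CPR, Theorem 3.1], which incorporates Popescu's shortening [P2]. It has four steps.

1. A solution with one nest is moved into a mixed ring $k[[x]]\langle z\rangle$.
2. Elements of that ring are written as algebraic series evaluated at formal series, using étale neighbourhoods and the implicit function theorem.
3. The resulting nonlinear system is solved by Artin's approximation theorem [Ar].
4. An induction on the nests keeps track of approximations to the solution and to auxiliary coefficients.

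### What is new

The contribution is a new proof. Steps 1–3, including Artin's theorem, are replaced by a direct proof that
$$\widehat A_s\otimes_{A_s}N\longrightarrow\widehat N$$
is injective for every finite $A_n$-module $N$ (Proposition 3). Step 4 becomes an induction in which nothing is approximated (Proposition 4).

The proof uses neither the mixed rings nor Weierstrass division for algebraic series. It works in every characteristic and is contained in Section 3. To my knowledge it is the first proof of Theorem 1 that does not pass through a nonlinear approximation theorem.

Section 4 is a supplement. It shows that the same induction also shortens the proof of the second theorem of [CPR], which relates nested approximation to Grothendieck's injectivity question.

### Credit for ingredients

Lemma 2 is classical field theory (compare [ZS, Vol. I, Ch. III, §15]), and we prove it for completeness. Proposition 3 is in the spirit of Zariski's subspace theorem [Ab, (10.13)]. It is also related to the known injectivity theorems for morphisms of algebraic local domains; see [R] and the introduction of [CPR]. We use none of these results. Removing the last unknown by induction, and encoding a congruence by extra unknowns, are devices that also occur in [CPR].

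## 2. Standard facts

"Finite module" means finitely generated module. The ring $A_n$ is the Henselization of $k[x]_{(x)}$ [N, (44.1)]. We use this only through two basic properties of a Henselization [St, Tags 06LJ and 04GN].

**(F1)** $A_n$ is a Noetherian local ring with maximal ideal $(x)$ and completion $\widehat A_n$.

**(F2)** Every finite subset of $A_n$ lies in a ring $S$, with $k[x]\subset S\subset A_n$, that is a localization of a finitely generated $k$-algebra and satisfies $S=k+(x)S$.

For (F2), recall that the Henselization is a filtered direct limit of local rings of étale $k[x]$-algebras, each with maximal ideal generated by $x$ and with residue field $k$. Take for $S$ the image of a suitable one.

We also use the following textbook results; see [M, §§6 and 8] and [ZS, Vol. II, Ch. VII, §1].

* **Completion.** If $A$ is Noetherian local, then $\widehat A$ is flat over $A$. For a finite $A$-module $N$ we have $\widehat N=\widehat A\otimes_AN$, and $N\to\widehat N$ is injective.
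* **Prime filtrations.** A finite module over a Noetherian ring $A$ has a finite filtration with quotients of the form $A/Q$, with $Q$ prime.
* **Krull's intersection theorem.** If $I$ is an ideal of a Noetherian ring, each element of $\bigcap_cI^c$ is annihilated by an element of $1+I$.
* **Formal series.** The ring $\widehat A_s$ is factorial, hence integrally closed. If $f\in\widehat A_s$ and $f(0,\dots,0,x_s)\ne0$, then Weierstrass division gives $\widehat A_s=f\widehat A_s+\widehat A_{s-1}[x_s]$.

These facts do not conceal Theorem 1. The rings $k[x]_{(x)}$ also satisfy (F1) and (F2), and the theorem is false for them [CPR, §4].

## 3. The proof

**Lemma 2.** *Let $K\subset L$ be the fraction fields of $A_s\subset\widehat A_s$, and let $F$ be any field containing $K$. Then every zero divisor of $L\otimes_KF$ is nilpotent.*

*Proof.* First, $K$ is algebraically closed in $L$. Indeed, let $\lambda\in L$ be algebraic over $K$. Then $a\lambda$ is integral over $k[x_1,\dots,x_s]$ for some nonzero $a$ in this polynomial ring. So $a\lambda$ lies in $\widehat A_s$, and therefore in $A_s$.

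Next, an irreducible $f\in K[t_0,\dots,t_r]$ stays irreducible over $L$. Suppose that $f=gh$ over $L$, and substitute $t_i\mapsto X^{e^i}$ with $e>\deg f$. This preserves the nonzero coefficients of $f$, $g$ and $h$. After rescaling, the three images are monic. The coefficients of $g$ and $h$ are then, up to sign, elementary symmetric functions of roots of the image of $f$. They are thus algebraic over $K$, so they lie in $K$. Hence $g$ or $h$ is constant.

Now let $zw=0$ in $L\otimes_KF$ with $w\neq0$. We may assume that $F$ is finitely generated over $K$. Choose a transcendence basis $t_1,\dots,t_r$, and let $F_0$ be the separable closure of $K(t_1,\dots,t_r)$ in $F$. By the primitive element theorem, $F_0$ is the fraction field of $K[t_0,\dots,t_r]/(f)$ for some irreducible $f$. So $L\otimes_KF_0$ is a localization of $L[t_0,\dots,t_r]/(f)$, and is a domain.

We have $F^q\subset F_0$, where $q=1$ in characteristic zero and $q$ is a power of the characteristic otherwise. Thus $z^q\in L\otimes_KF_0$. Since $L\otimes_KF$ is a free module over this domain, $z^qw=0$ forces $z^q=0$. ∎

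**Proposition 3.** *For $0\le s\le n$ and every finite $A_n$-module $N$, the map*
$$\mu:\widehat A_s\otimes_{A_s}N\longrightarrow\widehat N,\qquad a\otimes v\longmapsto av,$$
*is injective.*

*Proof.* Fix $n$ and use induction on $s$. Both sides are exact functors of $N$. So if $\mu$ is injective for a submodule of $N$ and for the corresponding quotient, it is injective for $N$. By a prime filtration, we may assume that $N$ is a domain $D=A_n/Q$.

**Case 1: $Q$ contains a nonzero polynomial $f\in k[x_1,\dots,x_s]$.**

Then $s\ge1$. Take $e>\deg f$. The substitution $x_i\mapsto x_i+x_s^{e^i}$ for $i<s$ induces automorphisms of $A_s$, $A_n$ and their completions. After applying it to $Q$ and $f$, we may assume that $f(0,\dots,0,x_s)\ne0$. Consider
$$\widehat A_{s-1}\otimes_{A_{s-1}}D\longrightarrow\widehat A_s\otimes_{A_s}D\xrightarrow{\ \mu\ }\widehat D .$$
The first map is surjective, because $\widehat A_s=f\widehat A_s+\widehat A_{s-1}[x_s]$ and $fD=0$. The composite is injective by induction. Hence $\mu$ is injective.

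**Case 2: $Q\cap k[x_1,\dots,x_s]=0$.** This includes the case $s=0$.

Every nonzero element of $A_s$ divides a nonzero polynomial in $x_1,\dots,x_s$, namely the constant term of an equation of least degree for it. So $Q\cap A_s=0$, and $F=\operatorname{Frac}D$ contains $K$. As $\widehat A_s$ and $F$ are flat over $A_s$, we have inclusions of rings
$$R:=\widehat A_s\otimes_{A_s}D\ \subset\ \widehat A_s\otimes_{A_s}F\ \subset\ L\otimes_KF .$$
By Lemma 2, every zero divisor of $R$ is nilpotent.

Let $\xi=\sum a_i\otimes\bar d_i\in\ker\mu$, with $a_i\in\widehat A_s$ and $d_i\in A_n$. If $g_1,\dots,g_r$ generate $Q$, this means that
$$\sum_i a_id_i=\sum_j u_jg_j\qquad\text{for some }u_j\in k[[x]].\tag{1}$$
Choose $S$ as in (F2) containing all the $d_i$ and $g_j$. Let $C$ be the image of $\widehat A_s\otimes_kS$ in $R$. Then $\xi\in C$, and $C$ is Noetherian by Hilbert's basis theorem.

Put $I=(x)C$. This is unambiguous, since $x_i\otimes1=1\otimes\bar x_i$ in $R$ for $i\le s$. For each $c$, truncation defines a ring homomorphism
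$$\pi:k[[x]]\longrightarrow k[x]/(x)^c\longrightarrow C/I^c .$$
Iterating $S=k+(x)S$ shows that each $d\in S$ differs from its truncation by an element of $(x)^cS$. Hence $\pi(d)$ is the class of $1\otimes\bar d$. In particular $\pi(g_j)=0$. In the same way, $\pi(a)$ is the class of $a\otimes1$ for $a\in\widehat A_s$. Applying $\pi$ to (1) therefore gives $\xi\in I^c$.

This holds for every $c$, so Krull's theorem gives $(1+h)\xi=0$ for some $h\in I$. The element $1+h$ is not nilpotent, because the ring homomorphism $\mu$ sends it to a unit of the local ring $\widehat D$. It is therefore not a zero divisor of $R$, and $\xi=0$. ∎

Since $\widehat A_s$ is flat over $A_s$, Proposition 3 has the following consequence.

> **(∗)** If $E$ is a finite $A_s$-submodule of a finite $A_n$-module $N$, then the map $\widehat E=\widehat A_s\otimes_{A_s}E\to\widehat N$ is injective.

**Proposition 4.** *Let $N$ be a finite $A_n$-module and let $b,e_1,\dots,e_m\in N$. Suppose that $b=\sum_j\hat y_je_j$ in $\widehat N$, with $\hat y_j\in\widehat A_{\sigma(j)}$ and $\sigma(j)\le n$. Then $b\in\sum_jA_{\sigma(j)}e_j$.*

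*Proof.* Use induction on $m$, for all $n$ and $N$ at once. For $m=0$ the claim is the injectivity of $N\to\widehat N$.

For $m>0$, renumber so that $s=\sigma(m)$ is the largest value of $\sigma$. Let $E$ be the $A_s$-submodule of $N$ generated by $b,e_1,\dots,e_m$. By (∗), the equation $b=\sum_j\hat y_je_j$ already holds in $\widehat E$. So $b=\sum_{j<m}\hat y_je_j$ holds in the completion of the finite $A_s$-module $E/A_se_m$. By induction,
$$b\in\sum_{j<m}A_{\sigma(j)}e_j+A_se_m .\qquad∎$$

*Proof of Theorem 1.* Let $e_1,\dots,e_m\in A_n^p$ be the columns of $T$. Write
$$\hat y_j=P_j+\sum_\alpha x^\alpha\hat y_{j\alpha}.$$
Here $P_j$ is the part of $\hat y_j$ of degree less than $c$, the $x^\alpha$ are the monomials of degree $c$ in $x_1,\dots,x_{\sigma(j)}$, and $\hat y_{j\alpha}\in\widehat A_{\sigma(j)}$. Then
$$b-\sum_jP_je_j=\sum_{j,\alpha}\hat y_{j\alpha}\,(x^\alpha e_j).$$
By Proposition 4 with $N=A_n^p$, this equation also holds with some $y_{j\alpha}\in A_{\sigma(j)}$ in place of the $\hat y_{j\alpha}$. The series $y_j=P_j+\sum_\alpha x^\alpha y_{j\alpha}$ form the required solution. ∎

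## 4. Supplement: the equivalence theorem

Following [CPR], a family of rings $k[x_1,\dots,x_n]\subset R_n\subset k[[x_1,\dots,x_n]]$ is *admissible* if:

* each $R_n$ is Noetherian local, with maximal ideal $(x_1,\dots,x_n)$ and completion $k[[x_1,\dots,x_n]]$;
* $R_n\cap k[[x_1,\dots,x_s]]=R_s$ for $s\le n$.

Write $k\{\!\{x\}\!\}$ for the ring of the family in a finite set of variables $x$. We make explicit three conventions that are used tacitly in [CPR, §§5.1 and 5.3]. The order of the variables is immaterial, $k\{\!\{x,u\}\!\}/(u)=k\{\!\{x\}\!\}$, and morphisms are local $k$-algebra homomorphisms.

Below, $A=k\{\!\{x\}\!\}$ and $B=k\{\!\{x,z\}\!\}$, and each condition is required for all finite sets of variables $x$ and $z$.

**Theorem 5** ([CPR, Theorem 4.9]). *For an admissible family, the following are equivalent.*

* *(i) $\widehat I\cap\widehat A=(I\cap A)\widehat A$ for every ideal $I\subset B$.*
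* *(ii) $\widehat M\cap\widehat A^p=\widehat A\,(M\cap A^p)$ for every submodule $M\subset B^p$.*
* *(iii) Theorem 1 holds with the rings $R_s$ in place of the $A_s$.*
* *(iv) Every injective morphism $A/I\to k\{\!\{z\}\!\}/J$ remains injective after completion.*

*Proof.* We show that each condition is equivalent to (∗) for the family.

*(∗) ⇒ (ii) ⇒ (i).* Apply (∗) to $A^p/(M\cap A^p)\subset B^p/M$. Then take $p=1$.

*(∗) ⇒ (iii).* The proofs of Proposition 4 and Theorem 1 use only (∗) and (F1), so they apply unchanged.

*(iii) ⇒ (i).* Let $I=(g_1,\dots,g_r)$. Apply (iii) to the equation $y_0=\sum_jy_jg_j$, with $y_0$ depending only on $x$. This shows that $I\cap A$ is dense in $\widehat I\cap\widehat A$. The ideal $(I\cap A)\widehat A$ is closed, so (i) follows.

*(i) ⇒ (iv).* Let $\varphi:A/I\to D=k\{\!\{z\}\!\}/J$ be injective. Lift each $\varphi(x_i)$ to a series $\varphi_i(z)\in k\{\!\{z\}\!\}$. Let $H\subset B$ be the ideal generated by $J$ and all the $x_i-\varphi_i(z)$. Then $\widehat B/\widehat H=\widehat D$. So the map $\widehat A\to\widehat D$ induced by $\varphi$ has kernel
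$$\widehat H\cap\widehat A=(H\cap A)\widehat A.$$
Since $A/I\subset D\subset\widehat D$, we have $H\cap A\subset I$. The kernel is therefore $I\widehat A$.

*(iv) ⇒ (∗).* We use Nagata's idealization, as [CPR] does. Let $E$ be a finite $A$-submodule of a finite $B$-module $N$. Make $A\oplus E\subset B\oplus N$ into local rings by declaring $N^2=0$. If $E$ has $r$ generators, then $A\oplus E$ is a quotient of
$$A\oplus A^r=k\{\!\{x,u_1,\dots,u_r\}\!\}/(u)^2 .$$
Similarly, $B\oplus N$ is a quotient of a ring of the family. By (iv), the completed map $\widehat A\oplus\widehat E\to\widehat B\oplus\widehat N$ is injective. ∎

This argument does not need the module version of Chevalley's lemma used in [CPR, Lemma 5.3]. By Proposition 3, all four conditions hold for algebraic power series.

## References

[Ab] S. S. Abhyankar, *Resolution of Singularities of Embedded Algebraic Surfaces*, 2nd ed., Springer, 1998.

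[Ar] M. Artin, Algebraic approximation of structures over complete local rings, *Publ. Math. IHÉS* 36 (1969), 23–58.

[BM] E. Bierstone and P. D. Milman, Relations among analytic functions II, *Ann. Inst. Fourier* 37 (1987), no. 2, 49–77.

[CPR] F.-J. Castro-Jiménez, D. Popescu and G. Rond, Linear nested Artin approximation theorem for algebraic power series, *Manuscripta Math.* 158 (2019), 55–73; arXiv:1511.09275. Numbering refers to the arXiv version.

[G] A. M. Gabrielov, Formal relations between analytic functions, *Funct. Anal. Appl.* 5 (1971), 318–319.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N] M. Nagata, *Local Rings*, Interscience, 1962.

[P1] D. Popescu, General Néron desingularization and approximation, *Nagoya Math. J.* 104 (1986), 85–115.

[P2] D. Popescu, Nested Artin approximation, arXiv:1601.06654.

[R] G. Rond, Homomorphisms of local algebras in positive characteristic, arXiv:math/0612214.

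[St] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.

[ZS] O. Zariski and P. Samuel, *Commutative Algebra*, Vols. I and II, Van Nostrand, 1958 and 1960.
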